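\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cB}{\mathcal{B}}

\title{A Short Proof for Matroidal Degree-Bounded\\ Minimum Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the matroidal degree-bounded minimum spanning tree problem, each vertex carries a matroid on its incident edges, and we look for a cheapest spanning tree that is independent in all of these matroids. Zenklusen showed how to compute a spanning tree of cost at most OPT that satisfies each vertex constraint after the removal of at most $8$ edges. His algorithm combines two ways of modifying the matroids, and its analysis requires a detailed study of vertices of degree two.

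We give a short proof of this theorem, with $5$ in place of $8$. The algorithm repeatedly solves the natural linear program and exempts at most five edges from the constraint of one vertex. The analysis rests on one inequality: at an extreme point, the number of support edges that are still constrained at both endpoints is at most three times their rank in the graphic matroid. Adding an orientation step lowers the violation to $3$.
\end{abstract}

\section{Introduction}

Degree-constrained spanning trees are a basic topic in network design. Even with a plain upper bound on the degree of each vertex, deciding feasibility contains the Hamiltonian path problem. One therefore asks for a tree that is no more expensive than the best feasible one and exceeds the bounds only slightly. Goemans~\cite{Goe06} achieved an excess of two, and Singh and Lau~\cite{SL15} an excess of one.

Zenklusen~\cite{Zen12} introduced a generalization, the \emph{matroidal degree-bounded MST problem}. The input consists of a graph $G=(V,E)$, costs $c\in\mathbb{Q}_{\ge0}^E$, and, for each $v\in V$, a matroid $M_v$ on the set $\delta(v)$ of edges incident with $v$. The matroids are given by independence oracles. A spanning tree $T$ is \emph{feasible} if $T\cap\delta(v)$ is independent in $M_v$ for all $v$, and OPT denotes the least cost of a feasible tree. We say that $T$ \emph{violates $M_v$ by at most $k$} if $T\cap\delta(v)$ becomes independent in $M_v$ after deleting at most $k$ edges. The main theorem of~\cite{Zen12} states that a spanning tree of cost at most OPT that violates each $M_v$ by at most $8$ can be found efficiently.

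The strategy in~\cite{Zen12} is to remove edges from vertex constraints until no edge is constrained at both endpoints. What remains is matroid intersection. To make progress one needs a vertex that meets some, but few, doubly constrained edges. Such a vertex is found there by bounding the size of the whole support of an extreme point. The difficulty is that this bound grows with the number of all vertices, including those that no longer meet a doubly constrained edge, so each of them has to be paid for. This leads to a second kind of constraint modification, a special class of vertices, the fixing of tight spanning tree constraints, a refined bound on the number of such constraints in terms of degree-two vertices, and a token argument with several cases.

\paragraph{Our results.}
We show that these vertices need not enter the count at all, and obtain a short proof of Zenklusen's theorem with a smaller constant.

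\begin{theorem}\label{thm:five}
Given a feasible instance of the matroidal degree-bounded MST problem, one can compute in polynomial time a spanning tree of cost at most $\mathrm{OPT}$ that violates each $M_v$ by at most $5$.
\end{theorem}

The key fact is that, at an extreme point $x$ of the linear program, the set $D$ of doubly constrained support edges satisfies
\[
|D|\le 3\,r(D),
\]
where $r$ is the rank function of the graphic matroid. Hence the graph formed by $D$ has average degree less than $6$, whatever the rest of the support looks like.

To see why, group the fractional edges into blocks, obtained from a chain of tight sets in each matroid. There are at least as many blocks as fractional edges. Every block $B$ satisfies both $x(B)\ge1$ and $|B|-x(B)\ge1$. We use the first inequality to count the blocks of the vertex matroids, and the second to count the blocks of the graphic matroid that avoid $D$. An edge $e\notin D$ then contributes at most $x(e)+(1-x(e))=1$, and so cancels from the count. The remaining blocks of the graphic matroid meet $D$, and there are at most $r(D)$ of them.

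This treatment of the graphic blocks is the new step. It makes all the devices listed above unnecessary. We also need neither the edge contractions nor the matroid unions of~\cite{Zen12}, because we only ever delete elements from a matroid. The same inequality gives a further improvement, which is not needed for Theorem~\ref{thm:five}.

\begin{theorem}\label{thm:three}
Theorem~\ref{thm:five} holds with $3$ in place of $5$.
\end{theorem}

\paragraph{Related work.}
F\"urer and Raghavachari~\cite{FR94} obtained an additive error of one for degree-bounded spanning trees without costs. The method of Singh and Lau~\cite{SL15}, iterative relaxation, grew out of Jain's iterative rounding~\cite{Jai01}. For matroidal constraints, Linhares, Olver, Swamy, and Zenklusen~\cite{LOSZ20} gave a short algorithm that works in a more general setting. In our setting it returns a tree of cost at most OPT whose edges at each vertex split into two independent sets. This guarantee is multiplicative and does not bound the additive violation. The same is true of the recent cost-preserving rounding of Blauth and Zenklusen~\cite{BZ26} for laminar cut constraints. We are not aware of an earlier simplification of~\cite{Zen12}, or of an improvement of its constant.

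Several of our ingredients are borrowed. From~\cite{Zen12} we take the linear program, the plan of eliminating doubly constrained edges one vertex at a time, and the bound on the number of tight vertex constraints by the $x$-value of their edges. Deleting a few edges from each vertex constraint so as to reach matroid intersection, and choosing them by an orientation, is due to Goemans~\cite{Goe06}. Chains of tight sets are a standard uncrossing tool~\cite{LRS11}, and their successive differences also underlie the refinement step of~\cite{LOSZ20}. Splitting the unit of an element into $x(e)$ and $1-x(e)$ is familiar from fractional token arguments~\cite{BKN09,KLS12}.

\paragraph{Organization.}
Section~\ref{sec:algo} describes the algorithm. Section~\ref{sec:analysis} proves Theorem~\ref{thm:five} and ends with the modification that gives Theorem~\ref{thm:three}.

\section{The algorithm}\label{sec:algo}

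We assume that $G$ has no loops, since no spanning tree uses one. Parallel edges are allowed. Let $r(S)$ be the largest size of a forest in $S\subseteq E$, let $r_v$ be the rank function of $M_v$, and write $x(S)=\sum_{e\in S}x(e)$.

The algorithm maintains a set $F\subseteq E$ of available edges and, for each vertex $v$, a set $A_v\subseteq\delta(v)\cap F$ of edges that are \emph{constrained at $v$}. These determine the linear program
\[
(LP)\qquad
\boxed{
\begin{array}{rrcll}
\min & c^Tx &&&\\
& x(F) &=& |V|-1 &\\
& x(S) &\le& r(S) & \forall S\subseteq F\\
& x(S) &\le& r_v(S) & \forall v\in V,\ S\subseteq A_v\\
& x &\in& \mathbb{R}^F_{\ge0}. &
\end{array}}
\]
Throughout,
\[
D=\{e\in F\mid e\in A_u\cap A_v,\text{ where $u$ and $v$ are the endpoints of $e$}\}
\]
is the current set of \emph{doubly constrained} edges, and $Y$ is the set of their endpoints.

\begin{center}
\fbox{\begin{minipage}{0.9\linewidth}
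\textbf{Algorithm}
\begin{enumerate}
\item Set $F\leftarrow E$, and $A_v\leftarrow\delta(v)$ for all $v\in V$.
\item\label{step:solve} Compute an optimal extreme point $x$ of $(LP)$. Remove the edges with $x(e)=0$ from $F$ and from all sets $A_v$.
\item\label{step:stop} If $D=\emptyset$, return $F$.
\item\label{step:relax} Choose $v\in Y$ with $|\delta(v)\cap D|\le5$, set $A_v\leftarrow A_v\setminus D$, and go to step~\ref{step:solve}.
\end{enumerate}
\end{minipage}}
\end{center}

Removing edges of value zero amounts to passing to a face of the feasible region. So after step~\ref{step:solve}, the vector $x$, restricted to $F$, is an extreme point of the current $(LP)$ and has only positive entries.

Step~\ref{step:solve} takes polynomial time by two standard results~\cite{GLS88}, which are the only outside results we use. First, an integer-valued submodular function given by an oracle can be minimized in polynomial time. Applied to $r-x$ and $r_v-x$, after scaling, this gives a separation algorithm for $(LP)$. Second, given a separation algorithm for a polytope defined by inequalities of polynomial encoding length, an optimal extreme point can be found in polynomial time.

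\section{Analysis of the algorithm}\label{sec:analysis}

We first check the running time and the quality of the output. We then show that the algorithm can always proceed and that it ends at an integral point.

\begin{lemma}\label{lem:output}
Step~\ref{step:relax} chooses each vertex at most once. If the algorithm stops with $x$ integral, then it returns a spanning tree of cost at most $\mathrm{OPT}$ that violates each $M_v$ by at most $5$.
\end{lemma}

\begin{proof}
The sets $F$ and $A_v$ only shrink, and hence so do $D$ and $Y$. A vertex chosen in step~\ref{step:relax} leaves $Y$, so it is never chosen again.

Initially, the characteristic vector of every feasible tree satisfies $(LP)$. The current point $x$ remains feasible when edges of value zero are removed, and step~\ref{step:relax} only drops constraints. Thus $(LP)$ always has a solution of cost at most OPT.

If the final $x$ is integral, then it equals $1$ on all of $F$, because $0<x(e)\le r(\{e\})=1$. The constraints of $(LP)$ now say that $F$ is a spanning tree and that each $A_v$ is independent in $M_v$. Every edge of $(\delta(v)\cap F)\setminus A_v$ left $A_v$ in the one execution of step~\ref{step:relax} that chose $v$, so there are at most $5$ such edges.
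\end{proof}

The next lemma describes the tight constraints of a single matroid.

\begin{lemma}\label{lem:blocks}
Let $\rho$ be the rank function of a matroid on $N$, and let $y\in\mathbb{R}^N_{>0}$ satisfy $y(S)\le\rho(S)$ for all $S\subseteq N$. Call $S$ \emph{tight} if $y(S)=\rho(S)$, and let $N'=\{e\in N\mid y(e)<1\}$. There is a family of pairwise disjoint nonempty subsets of $N'$, called \emph{blocks}, such that:
\begin{enumerate}
\item[(i)] for every tight set $S$, the set $S\cap N'$ is a union of blocks;
\item[(ii)] every block $B$ satisfies $y(B)\ge1$ and $|B|-y(B)\ge1$;
\item[(iii)] every set $U\subseteq N$ meets at most $\rho(U)$ blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S$ and $S'$ are tight, then by submodularity
\[
y(S\cup S')+y(S\cap S')=\rho(S)+\rho(S')\ge\rho(S\cup S')+\rho(S\cap S'),
\]
so $S\cup S'$ and $S\cap S'$ are tight too. Take a maximal chain $\emptyset=C_0\subsetneq C_1\subsetneq\dots\subsetneq C_p$ of tight sets, and let $L_i=C_i\setminus C_{i-1}$. The blocks are the nonempty sets among $L_1\cap N',\dots,L_p\cap N'$.

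(i) Let $S$ be tight. Then $S\cup C_p$ is tight, so $S\subseteq C_p$ by maximality. The tight set $C_{i-1}\cup(S\cap C_i)$ lies between $C_{i-1}$ and $C_i$, so it equals one of them. Hence $S$ either contains $L_i$ or is disjoint from it.

(ii) The number $y(L_i)=\rho(C_i)-\rho(C_{i-1})$ is an integer, and $y$ equals $1$ outside $N'$. So $y(B)$ is an integer for every block $B$. It lies strictly between $0$ and $|B|$.

(iii) For $e\in L_i$ we have $\rho(C_{i-1}\cup\{e\})\ge y(C_{i-1})+y(e)>\rho(C_{i-1})$, so $e$ is not spanned by $C_{i-1}$. Pick one element of $U$ from each block that meets $U$. In the order of the chain, no picked element is spanned by the earlier ones. They therefore form an independent subset of $U$.
\end{proof}

We can now prove the key inequality. The second assertion below is the integrality of the matroid intersection polytope~\cite{Edm70}. We include its standard proof, since it comes out of the same count.

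\begin{lemma}\label{lem:sparse}
Let $x$ be an extreme point of $(LP)$ with $x(e)>0$ for all $e\in F$. Then $|D|\le3\,r(D)$. Moreover, if $D=\emptyset$, then $x$ is integral.
\end{lemma}

\begin{proof}
Let $F'=\{e\in F\mid x(e)<1\}$. Apply Lemma~\ref{lem:blocks} to $x$ and the graphic matroid on $F$ to obtain a family $\cB_0$ of blocks. For each $v\in V$, apply it to the restrictions of $x$ and $M_v$ to $A_v$ to obtain a family $\cB_v$. Note that $F$ is tight in the graphic matroid, as $|V|-1=x(F)\le r(F)\le|V|-1$.

The characteristic vectors of all these blocks span $\mathbb{R}^{F'}$. Otherwise there is a nonzero $d\in\mathbb{R}^F$, vanishing outside $F'$, with $d(B)=0$ for every block $B$. By (i), $d(S)=0$ for every set $S$ that is tight in one of the matroids, including $S=F$. Then $x\pm\varepsilon d$ is feasible for small $\varepsilon>0$, although $x$ is an extreme point. Consequently,
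\begin{equation}\label{eq:span}
|F'|\le|\cB_0|+\sum_{v\in V}|\cB_v|.
\end{equation}
By (iii), at most $r(D)$ blocks of $\cB_0$ meet $D$. The others are disjoint subsets of $F'\setminus D$, so the second inequality in (ii) gives
\begin{equation}\label{eq:tree}
|\cB_0|\le r(D)+|F'\setminus D|-x(F'\setminus D).
\end{equation}
An edge of $D$ lies in two of the sets $A_v$, and any other edge lies in at most one. So the first inequality in (ii) gives
\begin{equation}\label{eq:vertex}
\sum_{v\in V}|\cB_v|\le\sum_{v\in V}\sum_{B\in\cB_v}x(B)\le x(F'\setminus D)+2x(F'\cap D).
\end{equation}
Substituting \eqref{eq:tree} and \eqref{eq:vertex} into \eqref{eq:span}, the terms involving $F'\setminus D$ cancel, and we get
\[
|F'\cap D|\le r(D)+2x(F'\cap D).
\]
The edges of $D\setminus F'$ have value $1$, so $|D\setminus F'|\le2x(D\setminus F')$. Adding these two inequalities and using the constraint $x(D)\le r(D)$ yields
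\[
|D|\le r(D)+2x(D)\le3\,r(D).
\]

Now suppose that $D=\emptyset$ and $F'\ne\emptyset$. The right-hand sides of \eqref{eq:tree} and \eqref{eq:vertex} sum to $|F'|$, so equality holds throughout \eqref{eq:span}--\eqref{eq:vertex}. Equality in \eqref{eq:span} means that the characteristic vectors of the blocks, listed with multiplicity, are linearly independent. Equality in \eqref{eq:vertex} means that the blocks of the families $\cB_v$, $v\in V$, together partition $F'$. But $\cB_0$ also partitions $F'$, by (i) and the tightness of $F$. The two partitions give a linear dependence, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Whenever the algorithm reaches step~\ref{step:relax}, we have $D\ne\emptyset$. A forest on the vertex set $Y$ has fewer than $|Y|$ edges, so Lemma~\ref{lem:sparse} gives
\begin{equation}\label{eq:density}
|D|\le3\,r(D)<3|Y|.
\end{equation}
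The graph $(Y,D)$ thus has a vertex of degree at most $5$, and the step can be carried out. By Lemma~\ref{lem:output}, this happens at most $|V|$ times, so the algorithm stops in polynomial time. When it stops, $x$ is integral by Lemma~\ref{lem:sparse}, and the output has the required properties by Lemma~\ref{lem:output}.
\end{proof}

\paragraph{Lowering the violation to three.}
A vertex can also leave $Y$ because its doubly constrained edges are removed from the constraints of its neighbors. To exploit this we treat several vertices at once, using the classical technique of balancing an orientation by reversing paths (see, e.g.,~\cite{FG78}).

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We change only step~\ref{step:relax}. Orient the graph $(Y,D)$ arbitrarily. As long as there is a directed path from a vertex of in-degree at most $2$ to a vertex of in-degree at least $4$, reverse it. Each reversal lowers $\sum_{v\in Y}\max\{\operatorname{indeg}(v)-3,0\}$ by one, so there are at most $|D|$ reversals.

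By \eqref{eq:density}, some $u\in Y$ has in-degree at most $2$ in the final orientation. Let $W\subseteq Y$ be the set of vertices reachable from $u$, including $u$ itself. No reversal is possible, so all vertices in $W$ have in-degree at most $3$. The new step removes from $A_w$, for each $w\in W$, the edges of $D$ that enter $w$, and then returns to step~\ref{step:solve}.

No arc leaves $W$. Hence every edge of $D$ with an endpoint in $W$ has its head in $W$, and ceases to be doubly constrained. All vertices of $W$ therefore leave $Y$ for good. So the new step is executed at most $|V|$ times, and it affects each $A_v$ at most once, by removing at most $3$ edges. The rest of the analysis is unchanged.
\end{proof}

\end{document}
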